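# Semigroups of β-expansions with no rational normal form

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\beta$ be an algebraic number with a conjugate of modulus 1, not a root of unity, of Mahler measure $M$. We show that $\lfloor eM\rfloor$ consecutive digits in base $\beta$ generate a semigroup with no rational normal form and no finite presentation. For Salem numbers we find the exact number of digits needed, which proves a conjecture of Mercat.

**Contents.** 1. Introduction. 2. Reminders on automata and rational languages. 3. Reduced words and finite presentations. 4. Semigroups of β-expansions. 5. Examples.

## 1. Introduction

### 1.1. Organisation of the article

Given $\beta\in\mathbb C^*$ and a finite set $A\subset\mathbb C$, let $\Gamma$ be the semigroup generated by the maps
$$f_a:x\mapsto\beta x+a,\qquad a\in A.$$
Mercat [M] proved that $\Gamma$ is strongly automatic for every $A$ if and only if $\beta$ is transcendental or has no conjugate of modulus 1. When such a conjugate exists, his counterexample is a subset of $\mathbb Q(\beta)$ of unspecified size, and only strong automaticity is shown to fail. We obtain much stronger conclusions, for the usual digit sets and with an explicit number of digits.

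**Theorem 1.1.** *Let $\beta$ be an algebraic number which has a conjugate of modulus 1 and is not a root of unity. Let $M$ be its Mahler measure, and let $A=\{0,1,\dots,N-1\}$. Assume one of the following:*

- *(a) $N\ge\lfloor eM\rfloor$, where $e=2.718\ldots$;*
- *(b) $\beta$ is a Salem number and $N>M$;*
- *(c) all conjugates of $\beta$ have modulus 1 and $N>M$.*

*Then $\Gamma$ has no rational set of reduced words, for any finite generating set. In particular it is neither automatic nor strongly automatic. Moreover $\Gamma$ has no finite presentation.*

*For the numbers in (b) and (c) the threshold is exact: $\Gamma$ is free when $N\le M$.*

Together with Mercat's theorem, this gives the following.

**Corollary 1.2.** *If $\beta\in\mathbb C^*$ is not a root of unity, the following are equivalent:*

1. *$\beta$ is transcendental or has no conjugate of modulus 1;*
2. *$\Gamma$ is strongly automatic for every finite $A$;*
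3. *$\Gamma$ is automatic for every finite $A$;*
4. *$\Gamma$ has a rational set of reduced words for every finite $A$.*

The bound in (a) does not involve the degree of $\beta$, and by (b) and (c) it is optimal up to the factor $e$. I have not been able to remove this factor in general (Question 5.1).

Section 2 contains an estimate for rational languages, and Section 3 a tool for ruling out finite presentations. Theorem 1.1 is proved in Section 4. Section 5 gives examples and discusses related work.

### 1.2. Motivation

Take $A=\{0,1\}$ and the Salem number $\beta=1.883\ldots$, a root of $X^4-2X^3+X^2-2X+1$. The semigroup is not free, since it satisfies $100001=011110$. Mercat showed, with the help of a computer, that it is not strongly automatic. He then asked [M, Question 2 of the first arXiv version]:

- whether it is automatic;
- whether it has a rational set of reduced words;
- whether it is finitely presented.

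He conjectured that all three answers are negative. This does not follow from the failure of strong automaticity: $\mathbb N^2$ has all three properties and is not strongly automatic. Since $2>\beta$, the conjecture is a case of Theorem 1.1(b).

The obstruction to a rational normal form comes from a conjugate $\gamma$ of modulus 1. A finite automaton cannot keep track of the argument of $\gamma^n$, so $\sum_{i<n} u_i\gamma^i$ is small compared with $n$ for nearly all the words it accepts. We will see that this sum has order $n$ for too many elements of $\Gamma$.

## 2. Reminders on automata and rational languages

A language is **rational** if it is accepted by a finite automaton. The automaton can be taken deterministic and trim, the latter meaning that every state lies on an accepting path.

To a finite or infinite word $u=u_0u_1\cdots$ over $A\subset\mathbb C$ we attach the series $u(X)=\sum u_iX^i$. We write $|u|$ for the length of $u$, and $u_{[i,j)}=u_i\cdots u_{j-1}$.

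**Proposition 2.1.** *Let $\mathcal L\subset A^*$ be rational, with $\limsup\#(\mathcal L\cap A^n)^{1/n}\le M$, where $M>1$. Let $\gamma$ have modulus 1 and not be a root of unity. For every $\epsilon>0$ there is $\rho<M$ such that*
$$\#\{w\in\mathcal L\cap A^n:\ |w(\gamma)|\ge\epsilon n\}=O(\rho^n).$$

*Proof.* Take a trim deterministic automaton for $\mathcal L$, with $Q$ states. Consider a strongly connected component containing an edge. Its adjacency matrix has Perron eigenvalue $\kappa\le M$, with a positive eigenvector $\psi$. Give each edge $q\to q'$ the probability $\psi(q')/(\kappa\psi(q))$. In the resulting Markov chain $(q_i)$, every path of length $\ell$ from a given state has probability comparable to $\kappa^{-\ell}$.

Let $\Pi$ be the transition matrix, and $\bar a(q)$ the mean label of the edge leaving $q$. The eigenvalues of modulus 1 of $\Pi$ are roots of unity, so the equation $h=\bar a+\gamma\Pi h$ has a solution $h$. Then
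$$\sum_{i<\ell}w_i\gamma^i+\gamma^\ell h(q_\ell)$$
is a martingale with bounded increments. By Azuma's inequality there is $c>0$ such that, for $\ell\le n$, only $O(M^\ell e^{-cn})$ of the $O(M^\ell)$ paths of length $\ell$ in the component satisfy $|w(\gamma)|\ge\epsilon n/(2Q)$.

An accepting path of length $n$ consists of at most $Q$ pieces lying in components, joined by single edges. There are $O(n^Q)$ choices for these edges and their positions. If $|w(\gamma)|\ge\epsilon n$ and $n$ is large, one piece contributes at least $\epsilon n/(2Q)$. The number of such words is therefore $O(n^QM^ne^{-cn})$. ∎

## 3. Reduced words and finite presentations

We adjoin an identity to $\Gamma$, which affects none of the properties studied. In this section $\Gamma=A^*/{\sim}$ is any cancellative monoid in which equivalent words have the same length.

### 3.1. Reduced words

A **set of reduced words** is a language, over a finite generating set, containing exactly one representative of each element. If a rational one exists, then one exists over $A$: replace each generator by a word in $A^*$ representing it.

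The monoid is **strongly automatic** if the pairs $(u,v)$ with $u\sim v$ form a rational language over $A\times A$. This implies that it is automatic [M], and an automatic monoid has a rational set of reduced words [M, CRRT].

### 3.2. Finite presentations

An **$\ell$-move** replaces a factor of length at most $\ell$ by an equivalent word. Finite presentability does not depend on the finite generating set. So $\Gamma$ is finitely presented if and only if, for some $\ell$, the $\ell$-moves generate $\sim$.

**Definition 3.1.** Let $|w|\ge\ell$, and let $w^-$ and $w^+$ be the prefix and the suffix of $w$ of length $\ell$. We call $w$ an **$\ell$-wall** in $xwy$ if:

1. every factor of $w$ of length at most $\ell$ is equivalent only to itself;
2. every word equivalent to $xw^-$ ends with $w^-$;
3. every word equivalent to $w^+y$ begins with $w^+$.

**Lemma 3.2.** *Suppose that the $\ell$-moves generate $\sim$ and that $w$ is an $\ell$-wall in $xwy$. Then every word equivalent to $xwy$ has the form $x'wy'$ with $x'\sim x$ and $y'\sim y$.*

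*Proof.* An $\ell$-move on such a word $x'wy'$ takes place inside $w$, inside $x'w^-$, or inside $w^+y'$. By the three conditions it leaves $w$ unchanged. By cancellation, the new word has the same form. ∎

## 4. Semigroups of β-expansions

From now on $\beta$ is as in the first sentence of Theorem 1.1, and $A=\{0,\dots,m\}$ with $m=N-1$. Let $P\in\mathbb Z[X]$ be the primitive minimal polynomial of $\beta$, of degree $d$. By Kronecker's theorem, $M>1$.

A word $u$ of length $n$ represents the map
$$f_u=f_{u_0}\circ\dots\circ f_{u_{n-1}}:\ x\mapsto\beta^nx+u(\beta).$$
Let $\Gamma_n$ be the set of these maps. We have $u\sim v$ if and only if $|u|=|v|$ and $P$ divides $u(X)-v(X)$. Since $P$ has a root of modulus 1, it is reciprocal. Hence $\sim$ is preserved by reversing words.

### 4.1. The limit set

Let $k=\mathbb Q(\beta)$. Let $S_-$ and $S_+$ be the sets of places $\nu$ of $k$ where $|\beta|_\nu<1$ and $|\beta|_\nu>1$ respectively. If $d_\nu$ is the local degree, then $\prod_{\nu\in S_\pm}|\beta|_\nu^{d_\nu}=M^{\pm1}$.

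Let $\sigma_1,\dots,\sigma_r:k\to\mathbb C$ be the embeddings for which $\gamma_j=\sigma_j(\beta)$ has modulus 1. Put $\sigma=\sigma_1$, $\gamma=\gamma_1$ and $\|s\|_0=\max_j|\sigma_j(s)|$. Let $E_0\cong\mathbb R^r$ be the space of $\zeta\in\mathbb C^r$ such that $\zeta_{j'}=\overline{\zeta_j}$ whenever $\gamma_{j'}=\overline{\gamma_j}$.

Multiplication by $\beta$ is a contraction of $E=\prod_{\nu\in S_-}k_\nu$, and it divides the Haar measure $\mu$ by $M$. Define the compact sets
$$K=\{v(\beta):v\in A^{\mathbb N}\}\subset E,\qquad K_u=f_u(K).$$
We have $K_u=\bigcup_{a\in A}K_{ua}$ and $\mu(K_u)=M^{-|u|}\mu(K)$.

The **state** of two words $u,v$ of the same length $n$ is
$$s(u,v)=\beta^{-n}\bigl(v(\beta)-u(\beta)\bigr).$$
Thus $f_v(x)=f_u(x+s(u,v))$. In particular, whether $uy\sim vy'$ holds depends only on $s(u,v)$, $y$ and $y'$.

**Lemma 4.1.** *For $R\ge1$, there are $O(R^r)$ states $s(u,v)$ with $K_u\cap K_v\ne\emptyset$ and $\|s(u,v)\|_0\le R$. If $\mu(K)>0$, then $\#\Gamma_n=O(n^rM^n)$.*

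*Proof.* By the product formula, $\mathbb Z[\beta^{\pm1}]$ is a discrete subgroup of $E\times E_0\times\prod_{\nu\in S_+}k_\nu$. The states in question are bounded in $E$, where they lie in $K-K$. They are bounded at $S_+$ by a geometric series. A volume count gives the first assertion.

For words of length $n$ we have $\|s(u,v)\|_0\le mn$. So each point of $K$ lies in $O(n^r)$ of the sets $g(K)$, $g\in\Gamma_n$. Integrating over $K$ gives the second assertion. ∎

Consequently, if $\mu(K)>0$ and $\Gamma$ has a rational set of reduced words, Proposition 2.1 gives for each $\epsilon>0$ some $\rho<M$ with
$$\#\{f_u\in\Gamma_n:\ |u(\gamma)|\ge\epsilon n\}=O(\rho^n).\tag{1}$$

The next lemma turns overlaps into exact relations. Its proof adapts the Kraft–McMillan inequality.

**Lemma 4.2.** *If $|u|=|v|$ and $\mu(K_u\cap K_v)>0$, there are words $y,y'$ with $uy\sim vy'$.*

*Proof.* We first show that a relatively open set $O\subset K$ contains finitely many disjoint sets $K_w$ with total measure arbitrarily close to $\mu(O)$.

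Take a compact $Z\subset O$ with $\mu(Z)\ge\mu(O)/2$. For large $n$, the sets $K_w$ with $|w|=n$ that meet $Z$ lie in $O$, and they cover $Z$. Choose a maximal disjoint subfamily. The corresponding sets $f_w(K-K+K)$ cover $Z$, so the subfamily has total measure at least
$$\frac{\mu(K)}{2\mu(K-K+K)}\,\mu(O).$$
What remains of $O$ is relatively open, and we iterate.

Apply this to $O=K\setminus(K_u\cup K_v)$, and add $u$ and $v$ to the family. Since $\mu(K_u\cap K_v)>0$, we get a finite set $W$ of words with $\sum_{w\in W}M^{-|w|}>1$, in which only $K_u$ and $K_v$ intersect.

Suppose the lemma fails. Then no two distinct words of $W$ have a common right multiple in $\Gamma$. By cancellation, distinct sequences of $j$ words of $W$ have distinct products. Hence
$$\Bigl(\sum_{w\in W}M^{-|w|}\Bigr)^j\le\sum_{n\le j\max_W|w|}M^{-n}\,\#\Gamma_n=O(j^{r+1}),$$
which is false for large $j$. ∎

### 4.2. A criterion for having no rational set of reduced words

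Suppose $\mu(K)>0$. A **tiling** of $J\subset K$ is a set $\mathcal T$ of words with $\sum_{u\in\mathcal T}|u|M^{-|u|}<\infty$, such that the sets $K_u$ partition $J$ up to null sets. A tiling of $K$ defines a random word, equal to $u\in\mathcal T$ with probability $M^{-|u|}$.

**Proposition 4.3.** *Suppose that $\mu(K)>0$ and that $K$ has two tilings, with random words $U$ and $U'$, such that $|U|$ and $|U'|$ have the same law and*
$$\Delta=\mathbb E\,U(\gamma)-\mathbb E\,U'(\gamma)\ne0.$$
*Then $\Gamma$ has no rational set of reduced words.*

*Proof.* Build a random word $W_j=U_1\cdots U_j$ by drawing each $U_{i+1}$ from one of the two tilings, chosen by a rule depending on $n_i=|W_i|$. The law of $(n_i)$ does not depend on the rule.

Let $\varphi$ be the real part or the imaginary part. Compare the rule which picks the first tiling exactly when $\varphi(\gamma^{n_i}\Delta)\ge0$ with the opposite rule. The two values of $\mathbb E\,\varphi(W_j(\gamma))$ differ by
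$$\sum_{i<j}\mathbb E\,|\varphi(\gamma^{n_i}\Delta)|.$$
For one choice of $\varphi$ this is at least $j|\Delta|/2$. So one of the four rules gives $\mathbb E\,|W_j(\gamma)|\ge j|\Delta|/4$.

For a fixed rule, distinct outcomes $(U_1,\dots,U_j)$ give sets $K_{W_j}$ with null intersection, hence distinct elements of $\Gamma$. An element of $\Gamma_n$ therefore occurs with probability at most $M^{-n}$. If (1) held, we would have
$$\mathbb E\,|W_j(\gamma)|\le\epsilon j\,\mathbb E|U|+\sum_n mn\,M^{-n}O(\rho^n)=\epsilon j\,\mathbb E|U|+O_\epsilon(1).$$
This is a contradiction for small $\epsilon$ and large $j$. ∎

### 4.3. A criterion for having no finite presentation

Call a word **$R$-bounded** if each of its finite prefixes $v$ satisfies $\|v(\beta)\|_0\le R$.

**Proposition 4.4.** *Suppose that $\mu(K)>0$, and that there are a word $x$ and a constant $R$ such that every point of $K_x$ equals $v(\beta)$ for some $R$-bounded infinite word $v$. Then $\Gamma$ is not finitely presented.*

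The idea is to build walls from a coding of the rotation by $\gamma$. A periodic approximation of this coding is not $R$-bounded and cannot be altered by local moves, but it can be rewritten globally.

*Proof.* Fix a square root $\gamma^{1/2}$. For $i\in\mathbb Z$ put $c_i=\operatorname{Re}\gamma^{i+1/2}$, which is nonzero, and
$$\omega_i=m\ \text{ if }c_i>0,\qquad\omega_i=0\ \text{ if }c_i<0.$$
Then $\omega_{-1-i}=\omega_i$. We have $(\omega_i-a)c_i>0$ for every letter $a\ne\omega_i$, so each factor of $\omega$ is equivalent only to itself.

**Lemma 4.5.** *For each word $y$ there is $L$ such that, for all $n\ge L$, every word equivalent to $y\,\omega_{[0,n)}$ ends with $\omega_{[L,n)}$.*

*Proof of the lemma.* Subtract an equivalent word from $y\,\omega_{[0,n)}$, letter by letter, and call the differences $\delta_i$, for $-|y|\le i<n$. Then $\sum\delta_i\beta^i=0$, hence $\sum\delta_ic_i=0$, and so
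$$\sum_{i\ge0}|\delta_i|\,|c_i|\le m|y|.\tag{2}$$
Let $i_1<\dots<i_J$ be the indices $i\ge0$ with $\delta_i\ne0$, and put $i_0=-1$. For $1\le j\le J$, the number
$$s_j=\sum_{i\ge i_j}\delta_i\beta^i=-\sum_{i\le i_{j-1}}\delta_i\beta^i$$
is nonzero, because $\operatorname{Re}(\gamma^{1/2}\sigma(s_j))>0$.

It is $O(|\beta|_\nu^{i_j})$ at $\nu\in S_-$ and $O(|\beta|_\nu^{i_{j-1}})$ at $\nu\in S_+$. It is integral at the other finite places, and $\|s_j\|_0\le m(|y|+j)$. The product formula gives $M^{i_j-i_{j-1}}=O((|y|+j)^r)$. Hence
$$i_j-i_{j-1}\le C_1\log(j+1),\tag{3}$$
where $C_1$ depends only on $\beta$, $m$ and $|y|$.

By Baker's theorem [Bak, Theorem 3.1], there is $C_2$ such that $|\gamma^l-1|\ge l^{-C_2}$ for all $l\ge2$. Also $|c_i|+|c_{i'}|\ge\frac12|\gamma^{2(i'-i)}-1|$. So (2) and (3) give
$$2m|y|\ge\sum_{j=2}^J\bigl(|c_{i_{j-1}}|+|c_{i_j}|\bigr)\ge\frac12\sum_{j=2}^J\bigl(2C_1\log(j+1)\bigr)^{-C_2}.$$
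The series diverges, so $J$ is bounded independently of $n$. By (3), so is $i_J$. ∎

Suppose now that the $\ell$-moves generate $\sim$. Let $F$ be the set of states $s(u,v)$ with $\mu(K_u\cap K_v)>0$ and $\|s(u,v)\|_0\le R+m|x|+1$. It is finite by Lemma 4.1. For each $s\in F$ fix words $y_s,y'_s$ given by Lemma 4.2. Choose $L$ satisfying Lemma 4.5 for $x$ and for the reversals of all the $y_s$.

Take $p\ge L+\ell$ with $\gamma^p$ so close to 1 that
$$\omega_{i+p}=\omega_i\qquad(-L-\ell\le i<L+\ell),$$
and put $z=\omega_{[0,p)}$. We can take $p$ so large that $|z(\gamma)|>R+m|x|$, because $\operatorname{Re}(\gamma^{1/2}z(\gamma))=m\sum_{0\le i<p}\max(c_i,0)$ tends to infinity.

The word $z^j$ has value $z(\beta)(1-\beta^{pj})/(1-\beta^p)$. By simultaneous approximation we can choose $j\ge2$ so that this value has $\|\cdot\|_0\le1$.

The set $K_{xz^j}\subset K_x$ is covered by the sets $K_v$ with $v$ an $R$-bounded word of length $|xz^j|$. One of them meets it in positive measure. For this $v$ the state $s=s(xz^j,v)$ lies in $F$, so
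$$xz^jy_s\sim vy'_s.$$

Write $z^j=\omega_{[0,L)}\,w\,\omega_{[-L,0)}$. Then $w$ is an $\ell$-wall in $xz^jy_s$. Indeed, its factors of length at most $\ell$ are factors of $\omega$, and the other two conditions are Lemma 4.5 and its reversal.

By Lemma 3.2, the prefix of $v$ of length $|x|+p$ is equivalent to $xz$. Its value at $\gamma$ therefore has modulus greater than $R$. This contradicts the choice of $v$. ∎

### 4.4. Rounding power series

Write $\|\cdot\|$ for the supremum of the absolute values of the coefficients of a series. The constant $e$ comes from the following statement.

**Proposition 4.6.** *Let $t>eM/2$. There is $R_0$ such that for every $\phi\in\mathbb R[[X]]$ there is $\delta\in\mathbb R[[X]]$ with*
$$\phi+\delta\in\mathbb Z[[X]],\qquad\|\delta\|\le R_0,\qquad\|P\delta\|\le t.$$

We round the coefficients one at a time. A volume estimate gives enough room on average, and averaging over translations spreads this room evenly.

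**Lemma 4.7.** *Let $B\subset\mathbb R^n$ be a compact convex body symmetric about 0. There are $g_0,\dots,g_{n-1}\ge0$ with $\sum g_i\ge(n!\operatorname{vol}B)^{1/n}$, and an odd map $T:[-\frac12,\frac12]^n\to B$, such that $T(\varepsilon)_i-g_i\varepsilon_i$ depends only on $\varepsilon_0,\dots,\varepsilon_{i-1}$.*

*Proof.* Put $B_n=B$. For $i=n-1,\dots,0$, obtain $B_i$ from $B_{i+1}$ by sliding each chord parallel to the $i$-th axis along its line until it starts at $x_i=0$. This is Blaschke's shaking. It preserves volume. It also preserves convexity and compactness, since chord length is concave and upper semicontinuous.

The body $B_0$ lies in $[0,\infty)^n$. Let $g\in B_0$ maximise $G=\sum g_i$. Then $B_0$ lies in a simplex of volume $G^n/n!$, which gives the required inequality.

Given $\varepsilon$, we choose $x_0,x_1,\dots$ in turn so that
$$(x_0,\dots,x_{i-1},g_i,\dots,g_{n-1})\in B_i.$$
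This condition implies that $\{\xi:(x_0,\dots,x_{i-1},\xi,g_{i+1},\dots,g_{n-1})\in B_{i+1}\}$ is an interval of length at least $g_i$. Take for $x_i$ its midpoint plus $g_i\varepsilon_i$; the condition then holds for $i+1$.

We end with a point $x(\varepsilon)\in B$. The map $T(\varepsilon)=\frac12(x(\varepsilon)-x(-\varepsilon))$ has the stated properties. ∎

*Proof of Proposition 4.6.* Let $B$ be the set of real polynomials $h$ of degree less than $n$ with $\|Ph\|\le1$. Multiplication by $P$ maps $B$ onto a central $n$-dimensional section of $[-1,1]^{n+d}$. By Vaaler's theorem [V], such a section has volume at least $2^n$.

This map multiplies volumes by $\sqrt{D_n}$, where $D_n$ is the Gram determinant of $P,XP,\dots,X^{n-1}P$. It is the Toeplitz determinant with symbol $|P|^2$, so $D_n^{1/n}\to M^2$ by Szegő's limit theorem [GS]. Lemma 4.7 therefore gives
$$G=\sum g_i\ge(1+o(1))\frac{2n}{eM}.$$
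Fix $n$ such that $(n+d)/G\le t$.

Let $\varepsilon_i=0$ for $i<0$. For $\varepsilon_0,\varepsilon_1,\ldots\in[-\frac12,\frac12]$ put
$$\delta=\frac1G\sum_{j>-n}X^j\,T(\varepsilon_j,\dots,\varepsilon_{j+n-1}),$$
where the values of $T$ are read as polynomials. Since $T$ is triangular and $T(0)=0$, we have $\delta_i=0$ for $i<0$. For $i\ge0$, the coefficient $\delta_i$ is $\varepsilon_i$ plus a function of the earlier $\varepsilon_j$. So the $\varepsilon_i$ can be chosen successively to make every $\phi_i+\delta_i$ an integer.

Each coefficient of $P\delta$ is a sum of at most $n+d$ terms of modulus at most $1/G$. Hence $\|P\delta\|\le t$. Likewise $\|\delta\|\le\frac nG\max_{h\in B}\|h\|$. ∎

### 4.5. The general case

Condition (a) says that $m+2>eM$.

**Proposition 4.8.** *Suppose $m+2>eM$. There are a nonempty open set $\Omega\subset E$ and constants $\eta,R>0$ with the following property. For every $\xi\in\Omega$ and every $\zeta\in E_0$ with $\max|\zeta_j|\le\eta$, there is $v\in A^{\mathbb N}$ such that $v(\beta)=\xi$ and*
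$$|v_{[0,n)}(\gamma_j)-n\zeta_j|\le R\qquad\text{for all }n\text{ and }j.$$

*Proof.* Choose $t>eM/2$ and $\alpha>0$ with $t+2\alpha<m/2+1$. Let $P_-$ be the monic real polynomial, of degree $d_-\ge0$, whose roots are the roots of $P$ in the open unit disc.

Write $E=E_\infty\times E_f$, separating the archimedean and the finite places. Evaluation at $\beta$ identifies the real polynomials of degree less than $d_-$ with $E_\infty$. Let $\mathcal O$ be the closure of $\mathbb Z[\beta]$ in $E_f$. It is open, because $\mathbb Z[\beta]$ contains a nonzero multiple of the ring of integers of $k$.

The ring $\mathbb Z[\beta]$ is dense in $E_\infty\times\mathcal O$. Indeed, for large $n$ the subgroup $\beta^n(\mathbb Z+\dots+\mathbb Z\beta^{d_--1})$ is arbitrarily small in $E_f$, and is a lattice of arbitrarily small mesh in $E_\infty$. Put
$$\Omega=\Bigl\{\frac m{2(1-\beta)}+b(\beta):\ b\in\mathbb R[X],\ \deg b<d_-,\ \|b\|<\alpha\Bigr\}\times\mathcal O.$$
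Since $A^{\mathbb N}$ is compact, it suffices to treat, with a uniform $R$, the points $\xi=U(\beta)\in\Omega$ with $U\in\mathbb Z[X]$. Let $b$ be the polynomial corresponding to $\xi$, and define the real series
$$c=P_-(X)\sum_{j=1}^r\frac{\zeta_j}{P_-(\gamma_j)(1-X/\gamma_j)},\qquad y=\frac m{2(1-X)}+b+c.$$
For $\eta$ small enough, $\|c\|\le\alpha$. Moreover $c$ differs from $\sum_j\zeta_j/(1-X/\gamma_j)$ by a bounded polynomial of degree less than $d_-$. Summing geometric series gives $\sum_{i<n}y_i\gamma_j^i=n\zeta_j+O(1)$.

The function $y-U$ vanishes at the roots of $P_-$, so $\phi=(y-U)/P$ is holomorphic in the open unit disc. Take $\delta$ from Proposition 4.6, and put $q=\phi+\delta$ and
$$v=U+Pq=y+P\delta.$$
The coefficients of $v$ are integers at distance at most $t+2\alpha<m/2+1$ from $m/2$. So they belong to $A$.

The series $q$ has integer coefficients and converges in the open unit disc. Hence $q(\beta)$ converges in $E$, and $v(\beta)=U(\beta)=\xi$.

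Finally, the truncation of $P\delta$ at order $n$ differs from $P\sum_{i<n}\delta_iX^i$ in at most $d$ coefficients, each $O(R_0)$. Its value at $\gamma_j$ is therefore bounded. All these bounds are uniform in $\xi$, $\zeta$ and $n$. ∎

*Proof of Theorem 1.1(a).* We have $\Omega\subset K$, so $\mu(K)>0$. For each admissible $\zeta$, the sets $K_u$ with $|u|=n$ and $\max_j|u(\gamma_j)-n\zeta_j|\le R$ cover $\Omega$. Hence
$$\#\{f_u\in\Gamma_n:\ \max_j|u(\gamma_j)-n\zeta_j|\le R\}\ge\frac{\mu(\Omega)}{\mu(K)}M^n.\tag{4}$$
For $\zeta_1\ne0$ this contradicts (1), so there is no rational set of reduced words.

Now take $\zeta=0$ and a word $x$ with $K_x\subset\Omega$. Proposition 4.4 shows that there is no finite presentation. ∎

### 4.6. Salem numbers

*Proof of Theorem 1.1(b).* Here $M=\beta$. If $N\le\beta$, then $\beta^n>m(1+\beta+\dots+\beta^{n-1})$ for all $n$, so $\Gamma$ is free.

Assume $N>\beta$. We have $E=\mathbb R$, through the embedding $s\mapsto s_-$ which sends $\beta$ to $\lambda=1/\beta$. The limit set is the interval $K=[0,m/(1-\lambda)]$, and we write $|K|$ for its length.

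Feng [F, Theorem 1.1] proved that if $1<\beta<m+1$ and $\beta$ is not a Pisot number, then the values at $\beta$ of the polynomials with coefficients in $\{-m,\dots,m\}$ are dense in $\mathbb R$. Since $s(u,v)_-=\sum_{i<n}(v_i-u_i)\beta^{n-i}$, the numbers $s(u,v)_-$ are dense in $\mathbb R$.

**No finite presentation.** Suppose that the $\ell$-moves generate $\sim$. Choose $h$ with $\lambda^h|K|<1$. A word equivalent to $0^{\ell+h}y$ has value less than $\lambda^\ell$ at $\lambda$, so it begins with $0^\ell$. Using reversal as well, we see that $0^\ell$ is an $\ell$-wall in $(x0^h)\,0^\ell\,(0^hy)$, for all $x$ and $y$.

Put $n=\ell+2h$, and choose $x,x'$ with $0<s(x,x')_-<\lambda^n|K|$. The intervals $K_{x0^n}$ and $K_{x'0^n}$ overlap in positive length, so Lemma 4.2 gives a relation $x0^ny\sim x'0^ny'$. By Lemma 3.2, $x0^h\sim x'0^h$. This contradicts $s(x,x')\ne0$.

**Tiling intervals.** Every closed interval $J\subset K$ of positive length has a tiling. Indeed, a suitable $K_u$ through the midpoint of $J$ lies in $J$ and has length at least $|J|/(2\beta)$. Repeat this in the remaining intervals.

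Step $j\ge0$ adds at most $2^j$ tiles, inside a set of measure at most $\tau^j|K|$, where $\tau=1-1/(2\beta)$. So the tiles cover almost all of $J$. Fix $C$ with $\lambda^C<1/2$. The contribution of step $j$ to $\sum|u|\lambda^{|u|}$ is at most $Cj\tau^j+2^j\sup_{n>Cj}n\lambda^n$, which is summable in $j$.

**No rational set of reduced words.** Choose $w,w'$ such that $a=s(w,w')$ satisfies $0<a_-<|K|/2$. Then choose $z,z'$ such that $b=-\beta^{-|w|}s(z,z')$ satisfies $0<b_-<|K|/(2\beta)$.

Appending a letter 0 to $z$ and $z'$ multiplies $b_-$ by $\beta$, and multiplies $\sigma(b)/b_-$ by $\lambda/\gamma\ne1$. Doing so if necessary, we have
$$a_-+b_-<|K|,\qquad b_-\sigma(a)\ne a_-\sigma(b).$$

Put $u=zw$, $u'=zw'$ and $u''=z'w$, so that $s(u,u')=a$ and $s(u,u'')=-b$. Let $J_1=[0,b_-]$, $J_2=[b_-,a_-+b_-]$ and $J=J_1\cup J_2$. The intervals $J_1+a_-$ and $J_2-b_-$ also partition $J$, up to an endpoint. Hence
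$$f_u(J)=f_u(J_1)\cup f_u(J_2)=f_{u'}(J_1)\cup f_{u''}(J_2).$$
Take tilings $\mathcal T_1,\mathcal T_2,\mathcal T_3$ of $J_1$, $J_2$ and $K\setminus f_u(J)$. Then
$$u'\mathcal T_1\cup u''\mathcal T_2\cup\mathcal T_3\qquad\text{and}\qquad u\mathcal T_1\cup u\mathcal T_2\cup\mathcal T_3$$
are tilings of $K$ with the same law of lengths. For these tilings,
$$\Delta=\frac{(\lambda\gamma)^{|u|}}{|K|}\bigl(b_-\sigma(a)-a_-\sigma(b)\bigr)\ne0,$$
so Proposition 4.3 applies. ∎

### 4.7. Numbers with all conjugates of modulus 1

*Proof of Theorem 1.1(c).* Here $M=|P(0)|$ is an integer. By Gauss's lemma, two distinct equivalent words have letters congruent modulo $M$ at the first position where they differ. By reversal, the same holds at the last such position. So $\Gamma$ is free if $N\le M$.

Assume $N>M$. We have $E=E_f$ and $\mathbb Z[\beta]/\beta\mathbb Z[\beta]=\mathbb Z/M\mathbb Z$. The compact open ring $\mathcal O$ of §4.5 is thus the union of the cosets $a+\beta\mathcal O$, $0\le a<M$. They are disjoint, since $\mu(\beta\mathcal O)=\mu(\mathcal O)/M$. It follows that $K=\mathcal O$, and that $K_a$ depends only on $a$ modulo $M$.

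Proposition 4.3 applies to the tilings $\{1,\dots,M\}$ and $\{0,\dots,M-1\}$, with $\Delta=1$. It remains to exclude a finite presentation.

**If $N<2M$.** The letter $M-1$ is congruent to no other letter. So the word $w$ made of $\ell$ copies of it is an $\ell$-wall in any word $xwy$. Since $K_{0w}\subset K_0=K_M$, Lemma 4.2 shows that some word $0wy$ is equivalent to a word beginning with the letter $M$. By Lemma 3.2, the $\ell$-moves do not generate $\sim$, whatever $\ell$ is.

**If $N\ge2M$.** When expanding a point of $\mathcal O$, we may choose at each step between two digits $a$ and $a+M$, with $0\le a<M$. So we may choose the sign of $\varepsilon_n=v_n-M+\frac12$, and $\frac12\le|\varepsilon_n|\le M$.

Put $\boldsymbol\gamma^n=(\gamma_j^n)_j$ and $Z_n=\sum_{i<n}\varepsilon_i\boldsymbol\gamma^i$, in the Euclidean space $E_0$. Choose the signs so that $\varepsilon_n\langle Z_n,\boldsymbol\gamma^n\rangle\le0$. The vectors $\boldsymbol\gamma^n,\dots,\boldsymbol\gamma^{n+r-1}$ form an isometric image of a fixed Vandermonde basis. So for some $c>0$,
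$$|Z_{n+r}|^2\le|Z_n|^2-\sum_{i=n}^{n+r-1}|\langle Z_n,\boldsymbol\gamma^i\rangle|+O(1)\le|Z_n|^2-c|Z_n|+O(1).$$
Hence $Z_n$ is uniformly bounded. The sums $\sum_{i<n}\boldsymbol\gamma^i$ are bounded too. So every point of $K$ has an $R$-bounded expansion for a fixed $R$, and Proposition 4.4 applies. ∎

## 5. Examples

### 5.1. Salem numbers

For every Salem number below 2, including Lehmer's number and the example of §1.2, the maps $x\mapsto\beta x$ and $x\mapsto\beta x+1$ generate a semigroup which is neither automatic nor finitely presented.

Frougny and Pelantová [FP] also used Feng's theorem, for a related question. For $1<\beta<m+1$, they showed that the *infinite* representations of 0 with digits in $\{-m,\dots,m\}$ are recognised by a finite Büchi automaton exactly when $\beta$ is a Pisot number. Finite relations behave differently: they form a rational language for every $\beta$ with no conjugate of modulus 1, by [M] (see also [ATZ]).

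Feng [F, §3] obtains the conclusion of Lemma 4.2 on the line under the weak separation condition, which fails for Salem numbers. Expansions with bounded sums at the conjugates of modulus 1 appear in work of Lindenstrauss and Schmidt [LS].

### 5.2. Two quadratic numbers

For $\beta=(3+4\sqrt{-1})/5$ we have $M=5$. The semigroup is free for $N\le5$. For $N\ge6$ it has neither a rational set of reduced words nor a finite presentation.

Finite presentability cannot be added to Corollary 1.2. For $\beta=(3+\sqrt5)/2$ and $N=3$, the semigroup is strongly automatic and satisfies $10^n1\sim021^{n-2}20$ for all $n\ge2$. Long blocks of zeros contain walls, as in §4.6, so it is not finitely presented.

### 5.3. Growth

Lemma 4.1 and Proposition 4.8 hold for every nonzero algebraic $\beta$ which is not a root of unity, including when $r=0$. Summing (4) over a $3R$-separated set of vectors $n\zeta$ gives
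$$\#\Gamma_n\asymp n^rM^n\qquad\text{whenever }N\ge\lfloor eM\rfloor.$$
Lalley and Mercat showed that the growth rate is $M$ for Pisot and Salem numbers respectively, and Peters showed that in general it tends to $M$ as $N\to\infty$. See [BV] for these results and for lower bounds when $N=2$.

### 5.4. The constant

Successive rounding is Babai's nearest plane method [Bab], and inductive covering arguments for convex bodies go back at least to [BS]. The repeated rearrangement in Lemma 4.7 was suggested by the recent proofs of the Komlós conjecture [GFL, KL]. Dubbini and Monge [DM] studied a related covering problem governed by the Mahler measure, also using Toeplitz determinants, with a loss of $2^{\lfloor d/2\rfloor}$.

**Question 5.1.** Does Theorem 1.1 hold for every $\beta$ as in its first sentence, as soon as $N>M$?

Outside the families (b) and (c), the arguments above give no answer in the range $M<N<\lfloor eM\rfloor$.

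## References

- [ATZ] S. Akiyama, J. M. Thuswaldner, T. Zaïmi, *Comments on the height reducing property II*, arXiv:1403.7480.
- [Bab] L. Babai, *On Lovász' lattice reduction and the nearest lattice point problem*, Combinatorica 6 (1986).
- [Bak] A. Baker, *Transcendental Number Theory*, Cambridge University Press, 1975.
- [BS] W. Banaszczyk, S. J. Szarek, *Lattice coverings and Gaussian measures of n-dimensional convex bodies*, Discrete Comput. Geom. 17 (1997).
- [BV] E. Breuillard, P. P. Varjú, *Entropy of Bernoulli convolutions and uniform exponential growth for linear groups*, arXiv:1510.04043.
- [CRRT] C. M. Campbell, E. F. Robertson, N. Ruškuc, R. M. Thomas, *Automatic semigroups*, Theoret. Comput. Sci. 250 (2001).
- [DM] N. Dubbini, M. Monge, *An equivalent of Kronecker's theorem for powers of an algebraic number and structure of linear recurrences of fixed length*, arXiv:0910.5182.
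- [F] D.-J. Feng, *On the topology of polynomials with bounded integer coefficients*, J. Eur. Math. Soc. 18 (2016); arXiv:1109.1407.
- [FP] C. Frougny, E. Pelantová, *Two applications of the spectrum of numbers*, arXiv:1512.04234.
- [GFL] S. Guo, E. X. Fang, J. Lu, *Vector balancing via directional total variation*, arXiv:2609.11189.
- [GS] U. Grenander, G. Szegő, *Toeplitz Forms and Their Applications*, University of California Press, 1958.
- [KL] S. R. Karingula, S. Lovett, *An elementary proof of the Komlós conjecture*, arXiv:2609.20979.
- [LS] E. Lindenstrauss, K. Schmidt, *Symbolic representations of nonexpansive group automorphisms*, arXiv:math/0409257.
- [M] P. Mercat, *Semi-groupes fortement automatiques*, Bull. Soc. Math. France 141 (2013), 423–479; arXiv:1112.1266.
- [V] J. D. Vaaler, *A geometric inequality with applications to linear forms*, Pacific J. Math. 83 (1979).
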